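# On the inverse relation between the spectral distributions of signal and signal-plus-noise sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** When signals are observed with additive noise, only the spectrum of a signal-plus-noise sample covariance matrix is available. Xia and Zheng (2018) gave an equation that recovers the limiting spectral distribution of the signals from that of the observations. We give a short, self-contained proof of their theorem, including the almost sure convergence that they take from Dozier and Silverstein (2007a). The proof rests on one concentration bound, one integration by parts and the Cauchy–Schwarz inequality. It needs no truncation, no analytic continuation and no assumption on the support. One clause of the original statement is false as written: we exhibit a point of the stated domain at which the equation fails, and we prove the equation on exactly the set where it is true.

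## 1. Introduction

### 1.1. Motivation

The eigenvalues of a covariance matrix are a basic object of multivariate analysis, and they must often be inferred from contaminated data. Suppose that the columns of a $p\times n$ matrix $\mathbf A_n$ are signals and that we observe $\mathbf A_n+\sigma_n\mathbf E_n$, where $\mathbf E_n$ consists of i.i.d. noise. The matrix of interest and the matrix that can be computed are, respectively,

$$
\mathcal A_n=\frac1n\mathbf A_n\mathbf A_n^T
\qquad\text{and}\qquad
\mathbf S_n=\frac1n(\mathbf A_n+\sigma_n\mathbf E_n)(\mathbf A_n+\sigma_n\mathbf E_n)^T .
$$

Xia and Zheng (2018) met this model in high-frequency finance, where the signals are pre-averaged returns and the noise comes from market microstructure. Their main theorem (Theorem 2.1 in arXiv:1604.03638, the version to which we refer) expresses the limiting spectrum of $\mathcal A_n$ through that of $\mathbf S_n$ when $p$ and $n$ are comparable. That theorem is our subject. Their other two theorems concern the application to diffusion processes and are not considered here.

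The original proof is long, and it starts from three substantial results: the convergence theorem of Dozier and Silverstein (2007a), the regularity of the limit (Dozier and Silverstein, 2007b), and the absence of eigenvalues outside its support (Bai and Silverstein, 2012). We use none of them.

### 1.2. Summary of main results

The theorem makes three assertions: the spectral distribution of $\mathbf S_n$ converges, the limiting Stieltjes transform of the signal solves a certain equation, and that equation has no other admissible solution.

We prove the first and third as stated, without the original hypothesis on the support. The second needs one more inequality in the description of its domain, as a counterexample shows. We prove that this inequality is necessary and sufficient. Under the original hypotheses it holds whenever the spectral parameter has large imaginary part, so the signal distribution is identified as Xia and Zheng claim.

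The proof has three steps.

- Step 1: show that a symmetric system of two scalar equations has at most one solution.
- Step 2: show, by integration by parts, that two partial traces of a resolvent solve this system in the limit.
- Step 3: read off the inverse equation and its exact domain by a substitution.

Section 2 contains the theorem, the counterexample and a comparison with earlier proofs, and Section 3 sums up. The proof is in Appendix A. Appendix B states the two textbook facts that it quotes.

**Notation.** The empirical spectral distribution (ESD) of a symmetric matrix $\mathbf B$ is written $F^{\mathbf B}$. We put $\mathbb C^+=\{z:\Im z>0\}$. A finite measure $\nu$ on $[0,\infty)$ has Stieltjes transform $m_\nu(z)=\int(t-z)^{-1}d\nu(t)$ for $z\in\mathbb C\setminus[0,\infty)$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. We often use $|\operatorname{tr}\mathbf B|\le\operatorname{rank}(\mathbf B)\|\mathbf B\|$.

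## 2. Main results

### 2.1. Preliminary: the forward equation

We work under the assumptions of Xia and Zheng (2018).

- **(A.i)** $\mathbf A_n$ is a real $p\times n$ matrix independent of $\mathbf E_n$. Almost surely, $F^{\mathcal A_n}$ converges weakly to a probability distribution $F^{\mathcal A}$, whose Stieltjes transform is denoted by $m_{\mathcal A}$.
- **(A.ii)** $\sigma_n\ge0$ and $\sigma_n\to\sigma\in[0,\infty)$.
- **(A.iii)** The entries $\epsilon_{ij}$ of $\mathbf E_n$ are independent copies of a real random variable $\epsilon$ with mean $0$ and variance $1$.
- **(A.iv)** $n=n(p)$, and $y_n=p/n\to y\in(0,\infty)$ as $p\to\infty$.

Dozier and Silverstein (2007a) showed that $F^{\mathbf S_n}$ has a limit $F$, and that $m=m_F(z)$ satisfies

$$
m=\int\frac{dF^{\mathcal A}(t)}{\dfrac{t}{1+y\sigma^2m}-(1+y\sigma^2m)z+\sigma^2(1-y)},\qquad z\in\mathbb C^+ . \tag{2.1}
$$

We do not assume this result. It comes out of the proof.

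Several authors have studied how to invert (2.1). Ryan and Debbah (2007) expressed $F^{\mathcal A}$ through free deconvolution. Capitaine (2014), building on Dozier and Silverstein (2007b), inverted the relation on the real line outside the support of $F$, for $y\le1$ and compactly supported $F^{\mathcal A}$. For the Marčenko–Pastur equation, Deitmar (2025) describes the exact complex domain of inversion.

### 2.2. From the observed spectrum to the signal spectrum

For $z\in\mathbb C^+$ and $\xi\in\mathbb C$, write

$$
g=1-y\sigma^2\xi,\qquad \gamma=zg^2-\sigma^2(y-1)g, \tag{2.2}
$$

and define

$$
D(z)=\{\xi:\gamma\in\mathbb C^+\},\qquad D^+(z)=\{\xi\in D(z): zg\in\mathbb C^+\}.
$$

The set $D(z)$ is the set $D_{\mathcal A}(y,\sigma^2)$ of Xia and Zheng. Their equation, in the unknown $\xi$, is

$$
\xi=\int\frac{dF(\tau)}{\dfrac{\tau}{1-y\sigma^2\xi}-z(1-y\sigma^2\xi)+\sigma^2(y-1)} . \tag{2.3}
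$$

For $\xi\in D(z)$ we have $g\ne0$, and (2.3) says simply that $\xi=g\,m_F(\gamma)$.

**Theorem 2.1.** *Under (A.i)–(A.iv), almost surely, $F^{\mathbf S_n}$ converges weakly to a probability distribution $F$ that depends only on $F^{\mathcal A}$, $y$ and $\sigma$. Moreover, the following hold for $z\in\mathbb C^+$.*

*(i) If $\xi\in D(z)$ solves (2.3), then $\xi=m_{\mathcal A}(z)$ and $\xi\in D^+(z)$.*

*(ii) If $m_{\mathcal A}(z)\in D^+(z)$, then $m_{\mathcal A}(z)$ solves (2.3). By (i), it is the only solution in $D(z)$.*

*(iii) There is $K<\infty$ such that $m_{\mathcal A}(z)\in D^+(z)$ whenever $\Im z>K$ and $\Re z\le0$. If $F$ has a finite mean, in particular if it has bounded support, then $K$ can be chosen so that $\Im z>K$ alone suffices.*

**Remark 2.1.** By (ii) and (iii), equation (2.3) gives $m_{\mathcal A}$ on a nonempty open set, and so it identifies $F^{\mathcal A}$.

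**Remark 2.2.** The original statement assumes that $F$ is supported by an interval $[a,b]\subset(0,\infty)$, apart from a possible atom at $0$. It asserts (ii) under the condition $m_{\mathcal A}(z)\in D(z)$. By (i), equation (2.3) has no solution at all in $D(z)$ unless $m_{\mathcal A}(z)\in D^+(z)$. Theorem 2.1 therefore contains every case in which the original assertion is true.

### 2.3. A remark about the domain

The condition $m_{\mathcal A}(z)\in D(z)$ is not sufficient, even under the original hypothesis on the support.

Take $p=n$, $\mathbf A_n=\sqrt n\,\mathbf I$, $\sigma_n=1/4$ and standard normal noise. Then $y=1$ and $m_{\mathcal A}(z)=1/(1-z)$. Since $\|\mathbf E_n\|/\sqrt n\to2$ almost surely (Geman, 1980), the singular values of $\mathbf I+\mathbf E_n/(4\sqrt n)$ lie within $1/2+o(1)$ of $1$. Hence $F$ is supported in $[1/4,9/4]$.

At $z=(63+i)/64$, the value $\xi=m_{\mathcal A}(z)$ gives

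$$
\xi=32(1+i),\qquad g=-1-2i,\qquad \gamma=zg^2=\frac{-193+249i}{64}.
$$

Thus $\xi\in D(z)$. However,

$$
|g\,m_F(\gamma)|\le\frac{|g|}{\Im\gamma}=\frac{64\sqrt5}{249}<1<|\xi|,
$$

so (2.3) fails. In agreement with Theorem 2.1, $zg=(-61-127i)/64\notin\mathbb C^+$.

The original proof extends (2.3) by analytic continuation to the set $\{z\in\mathbb C^+:m_{\mathcal A}(z)\in D(z)\}$. That step requires the set to be connected, and in this example it is not.

### 2.4. Discussion of the proofs

Dozier and Silverstein (2007a), Xia and Zheng (2018) and, for a more general model, Zhou, Bai and Hu (2022) share a common scheme. They truncate the signal and the noise, remove one column at a time, and estimate eight families of quadratic and bilinear forms.

We use instead the resolvent of a symmetric $(p+n)\times(p+n)$ matrix that is linear in the data. This has three consequences.

- The derivatives of the resolvent are bounded uniformly in $\mathbf A_n$ and $\mathbf E_n$. Neither matrix is truncated, and no comparison with Gaussian noise is made.
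- The limiting equations are built from positive combinations and the map $u\mapsto-1/u$. Uniqueness then follows from Cauchy–Schwarz at every spectral parameter.
- The same uniqueness statement gives both the convergence and the inverse equation.

The individual devices are known. Approximate integration by parts for resolvents is due to Khorunzhy, Khoruzhenko and Pastur (1996), and our use of it follows the Dyson equation method surveyed by Erdős (2019). For non-centered matrices, coupled equations of the present kind appear in Hachem, Loubaton and Najim (2007), and Groux (2015) bounds the error in the limiting equation at the mean Stieltjes transform. The concentration argument is the standard one; see Guntuboyina and Leeb (2009). The uniqueness proof adapts the hyperbolic metric argument of Ajanki, Erdős and Krüger (2019, Chapter 4); see also Helton, Rashidi Far and Speicher (2007).

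Our contribution is the short proof assembled from these devices, together with the counterexample and the exact domain in $\mathbb C^+$. The condition $zg\in\mathbb C^+$ has a counterpart on the real line, namely the condition $g>0$ in Capitaine (2014).

## 3. Conclusion

For signal-plus-noise sample covariance matrices whose noise has a finite variance,

- the convergence of the ESD and the inverse relation of Xia and Zheng both follow from one system of two scalar equations;
- no assumption on the support of either limiting distribution is needed;
- the inverse equation is solvable in $D(z)$ exactly when $m_{\mathcal A}(z)\in D^+(z)$, and its solution is then $m_{\mathcal A}(z)$.

## Appendix A: Proof of Theorem 2.1

Put

$$
\mu_1=yF^{\mathcal A},\qquad \mu_2=yF^{\mathcal A}+(1-y)\delta_0 .
$$

Here $\mu_2$ is the weak limit of the ESD of $\mathbf A_n^T\mathbf A_n/n$, so it is a probability measure also when $y>1$. For $\omega=(\omega_1,\omega_2)\in(\mathbb C^+)^2$ we have $\omega_1\omega_2\notin[0,\infty)$, and we may define

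$$
\varphi_k(\omega)=\omega_k\,m_{\mu_k}(\omega_1\omega_2),\qquad k=1,2.
$$

We shall deduce the theorem from a statement about the system

$$
\omega_k=w+\sigma^2\varphi_k(\omega),\qquad k=1,2. \tag{A.1}
$$

**Proposition A.1.** *For every $w\in\mathbb C^+$, system (A.1) has exactly one solution $\omega\in(\mathbb C^+)^2$. Almost surely, $F^{\mathbf S_n}$ converges weakly to a probability distribution $F$, and for every $w\in\mathbb C^+$,*

$$
w\,m_F(w^2)=\omega_1\,m_{\mathcal A}(\omega_1\omega_2), \tag{A.2}
$$

$$
\omega_1=w\big(1+y\sigma^2m_F(w^2)\big),\qquad \omega_2=\omega_1+\frac{\sigma^2(y-1)}{w}. \tag{A.3}
$$

*Furthermore, $\int t\,dF^{\mathcal A}(t)\le\int\tau\,dF(\tau)$.*

Inserting (A.3) into (A.2) gives the forward equation (2.1).

### A.1. Uniqueness of $\omega$

**Lemma A.1.** *For $w\in\mathbb C^+$, system (A.1) has at most one solution in $(\mathbb C^+)^2$.*

*Proof.* Let $\omega$ and $\omega'$ be solutions, and set

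$$
\kappa=\max_{k=1,2}\frac{|\omega_k-\omega_k'|}{\sqrt{\Im\omega_k\,\Im\omega_k'}} .
$$

Call a pair $(u,u')$ of points of $\mathbb C^+$ *close* if $|u-u'|\le\kappa\sqrt{\Im u\,\Im u'}$. Closeness is preserved by $(u,u')\mapsto(-1/u,-1/u')$, which divides both sides by $|uu'|$. It is also preserved by positive linear combinations and by integration against a nonzero positive measure, since by Cauchy–Schwarz

$$
\Big|\int(u-u')\,d\mu\Big|\le\kappa\int\sqrt{\Im u\,\Im u'}\,d\mu\le\kappa\Big(\Im\!\int u\,d\mu\cdot\Im\!\int u'\,d\mu\Big)^{1/2}.
$$

Now

$$
\varphi_1(\omega)=\int\frac{-1}{\omega_2+t(-1/\omega_1)}\,d\mu_1(t),
$$

with a bounded integrand, and the same formula holds with the indices exchanged. Hence each pair $(\varphi_k(\omega),\varphi_k(\omega'))$ is close. Multiplying by $\sigma^2$ and using (A.1), we get

$$
|\omega_k-\omega_k'|\le\kappa\sqrt{(\Im\omega_k-\Im w)(\Im\omega_k'-\Im w)},\qquad k=1,2,
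$$

where both factors under the root are nonnegative. As $\Im w>0$, this contradicts the definition of $\kappa$ unless $\kappa=0$. ∎

### A.2. The system at finite $n$

In this subsection $\mathbf A_n$ is held fixed, as independence permits, and $\mathbb E$ and $\mathbb P$ refer to the noise. Fix $w\in\mathbb C^+$ and put $\eta=\Im w$. Implied constants depend only on $\eta$, $\sup_n\sigma_n$ and $\sup_ny_n$.

For a real $p\times n$ matrix $\mathbf X$ and $\omega\in(\mathbb C^+)^2$, let

$$
\mathbf R(\mathbf X;\omega_1,\omega_2)=\begin{pmatrix}-\omega_2\mathbf I_p&\mathbf X\\ \mathbf X^T&-\omega_1\mathbf I_n\end{pmatrix}^{-1}.
$$

If $\Im\omega_1,\Im\omega_2\ge\eta$, then the matrix being inverted has imaginary part at most $-\eta\mathbf I$. So the inverse exists and $\|\mathbf R\|\le1/\eta$. By the Schur complement formula, the diagonal blocks of $\mathbf R$ are

$$
\omega_1(\mathbf X\mathbf X^T-\omega_1\omega_2\mathbf I)^{-1}\quad\text{and}\quad\omega_2(\mathbf X^T\mathbf X-\omega_1\omega_2\mathbf I)^{-1}. \tag{A.4}
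$$

Let $\mathbf P_1$ and $\mathbf P_2$ be the projections onto the first $p$ and the last $n$ coordinates. Define

$$
\mathbf G=\mathbf R\Big(\frac{\mathbf A_n+\sigma_n\mathbf E_n}{\sqrt n};w,w\Big),\qquad s_k=\frac1n\operatorname{tr}(\mathbf P_k\mathbf G),\qquad \bar s_k=\mathbb E s_k .
$$

Since $\mathbf G$ is the resolvent of a real symmetric matrix, $\Im s_k>0$ and $|s_k|\le(1+y_n)/\eta$. By (A.4), and because $\mathbf X\mathbf X^T$ and $\mathbf X^T\mathbf X$ have the same nonzero eigenvalues,

$$
s_1=y_n\,w\,m_{F^{\mathbf S_n}}(w^2),\qquad s_2=s_1+\frac{y_n-1}{w}. \tag{A.5}
$$

Replacing one column of $\mathbf E_n$ changes $\mathbf G^{-1}$, and therefore $\mathbf G$, by a matrix of rank at most $2$. The change in $\mathbf G$ has norm at most $2/\eta$, so $s_k$ changes by at most $4/(n\eta)$. Lemma B.1, applied to the real and imaginary parts, gives

$$
\mathbb P(|s_k-\bar s_k|\ge\delta)\le4e^{-n\eta^2\delta^2/16}\quad(\delta>0),\qquad\text{hence}\qquad\mathbb E|s_k-\bar s_k|=O(n^{-1/2}). \tag{A.6}
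$$

Next, let

$$
r_n=\mathbb E\big[(1+\epsilon^2)\min(2,|\epsilon|/\sqrt n)\big].
$$

By dominated convergence, $r_n\to0$.

**Lemma A.2.** *If $f:\mathbb R\to\mathbb C$ is twice continuously differentiable, with $|f'|\le L$ and $|f''|\le L/\sqrt n$, then $|\mathbb E[\epsilon f(\epsilon)]-\mathbb Ef'(\epsilon)|\le Lr_n$.*

*Proof.* Since $\mathbb E\epsilon=0$ and $\mathbb E\epsilon^2=1$, the difference equals

$$
\mathbb E\Big[\epsilon^2\int_0^1\big(f'(u\epsilon)-f'(0)\big)\,du\Big]-\mathbb E\big[f'(\epsilon)-f'(0)\big].
$$

Now use $|f'(x)-f'(0)|\le L\min(2,|x|/\sqrt n)$. ∎

**Lemma A.3.** *Let $\mathbf M=\mathbf R\big(\mathbf A_n/\sqrt n;\ w+\sigma_n^2\bar s_1,\ w+\sigma_n^2\bar s_2\big)$. Then*

$$
\frac1n\operatorname{tr}(\mathbf P_k\mathbf M)-\bar s_k=O(r_n+n^{-1/2}),\qquad k=1,2.
$$

*Proof.* Index the entries of $\mathbf E_n$ by $1\le i\le p<j\le p+n$. Let $\mathbf J_{ij}=\mathbf e_i\mathbf e_j^T+\mathbf e_j\mathbf e_i^T$, where the $\mathbf e_i$ are the standard basis vectors. Put $\mathbf T=\mathbf G\mathbf P_k\mathbf M$, so that $\|\mathbf T\|\le\eta^{-2}$. The identity $\mathbf M-\mathbf G=\mathbf M(\mathbf G^{-1}-\mathbf M^{-1})\mathbf G$ gives

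$$
\frac1n\operatorname{tr}(\mathbf P_k\mathbf M)-s_k
=\frac{\sigma_n}{n^{3/2}}\sum_{i,j}\epsilon_{ij}\operatorname{tr}(\mathbf J_{ij}\mathbf T)
+\frac{\sigma_n^2}{n}\Big(\bar s_2\operatorname{tr}(\mathbf P_1\mathbf T)+\bar s_1\operatorname{tr}(\mathbf P_2\mathbf T)\Big). \tag{A.7}
$$

Fix $i,j$, write $\mathbf J=\mathbf J_{ij}$, and regard $f=\operatorname{tr}(\mathbf J\mathbf T)$ as a function of $\epsilon_{ij}$ alone. The matrix $\mathbf M$ does not depend on the noise, and $\partial\mathbf G/\partial\epsilon_{ij}=-\sigma_nn^{-1/2}\mathbf G\mathbf J\mathbf G$. Therefore

$$
f'=-\frac{\sigma_n}{\sqrt n}\operatorname{tr}(\mathbf J\mathbf G\mathbf J\mathbf T),\qquad
f''=\frac{2\sigma_n^2}{n}\operatorname{tr}(\mathbf J\mathbf G\mathbf J\mathbf G\mathbf J\mathbf T).
$$

Both traces are $O(1)$, because $\mathbf J$ has rank $2$ and norm $1$. Apply Lemma A.2 conditionally on the other entries, with $L=O(n^{-1/2})$:

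$$
\mathbb E\big[\epsilon_{ij}\operatorname{tr}(\mathbf J_{ij}\mathbf T)\big]
=-\frac{\sigma_n}{\sqrt n}\,\mathbb E\big[G_{jj}T_{ii}+G_{ii}T_{jj}+G_{ij}T_{ij}+G_{ji}T_{ji}\big]+O\Big(\frac{r_n}{\sqrt n}\Big).
$$

Sum over the $pn$ pairs $(i,j)$. The first two products add up to $ns_2\operatorname{tr}(\mathbf P_1\mathbf T)+ns_1\operatorname{tr}(\mathbf P_2\mathbf T)$. The sum of the last two is at most $\|\mathbf G\|_F\|\mathbf T\|_F=O(n)$ in modulus. The expectation of (A.7) is thus

$$
\frac{\sigma_n^2}{n}\,\mathbb E\Big[(\bar s_2-s_2)\operatorname{tr}(\mathbf P_1\mathbf T)+(\bar s_1-s_1)\operatorname{tr}(\mathbf P_2\mathbf T)\Big]+O(r_n+n^{-1}).
$$

The traces here are $O(n)$, and (A.6) finishes the proof. ∎

### A.3. Proof of Proposition A.1

Fix a realization of $(\mathbf A_n)$ for which $F^{\mathcal A_n}\to F^{\mathcal A}$.

*Convergence of the means.* Let $w\in\mathbb C^+$, and let $(\ell_1,\ell_2)$ be a subsequential limit of the bounded sequence $(\bar s_1,\bar s_2)$. Put $\omega_k=w+\sigma^2\ell_k\in\mathbb C^+$. By (A.4) and Lemma B.2(a), $n^{-1}\operatorname{tr}(\mathbf P_k\mathbf M)\to\varphi_k(\omega)$ along the subsequence. Lemma A.3 then gives $\ell_k=\varphi_k(\omega)$, so $\omega$ solves (A.1). By Lemma A.1 this solution is unique, and hence $\bar s_k\to\varphi_k(\omega)$ along the whole sequence.

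As $w$ ranges over $\mathbb C^+$, $w^2$ ranges over $\mathbb C\setminus[0,\infty)$. By (A.5) and Lemma B.2(b), $\mathbb EF^{\mathbf S_n}$ converges vaguely to a measure $F$ of mass at most $1$. Passing to the limit in (A.5) gives (A.2) and (A.3). By (A.2), $F$ depends only on $F^{\mathcal A}$, $y$ and $\sigma$.

*Mass and mean of $F$.* Take $w=i\eta$. By (A.3), $\omega_k=i\alpha_k$ with $\alpha_k$ real. The bounds on $s_k$ give $\eta\le\alpha_k\le\eta+\sigma^2(1+y)/\eta$. Equation (A.2) becomes

$$
\int\frac{\eta^2}{\tau+\eta^2}\,dF(\tau)=\int\frac{\eta\alpha_1}{t+\alpha_1\alpha_2}\,dF^{\mathcal A}(t).
$$

Both integrands lie in $[0,1]$ and tend to $1$ as $\eta\to\infty$, so $F$ has mass $1$. Subtracting both sides from $1$, multiplying by $\eta^2$ and using $\eta\le\alpha_2$, we obtain

$$
\int\tau\,dF(\tau)\ge\int\frac{\eta^2\tau}{\tau+\eta^2}\,dF(\tau)\ge\int\frac{\eta^2t}{t+\alpha_1\alpha_2}\,dF^{\mathcal A}(t).
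$$

Fatou's lemma, as $\eta\to\infty$, gives the inequality between the means.

*Almost sure convergence.* The tail bound in (A.6) does not depend on $\mathbf A_n$, so it holds unconditionally, and it is summable in $p$. By the Borel–Cantelli lemma and (A.5), almost surely $m_{F^{\mathbf S_n}}\to m_F$ on a countable dense subset of $\mathbb C\setminus[0,\infty)$. By Lemma B.2, $F^{\mathbf S_n}\to F$ weakly, almost surely. ∎

### A.4. Proof of Theorem 2.1

The convergence is part of Proposition A.1. For $\xi\in D(z)$, let $g$ and $\gamma$ be as in (2.2), and let $w$ be the square root of $\gamma$ with argument in $(0,\pi/2)$.

*Part (i).* Suppose that $\xi=g\,m_F(\gamma)$, and let $\omega$ solve (A.1) at $w$. By (A.3) and (2.2),

$$
\omega_1=w\Big(1+\frac{y\sigma^2\xi}{g}\Big)=\frac wg,\qquad w\omega_2=\frac\gamma g+\sigma^2(y-1)=zg .
$$

Hence $\omega_1\omega_2=z$, and (A.2) gives $m_{\mathcal A}(z)=g\,m_F(\gamma)=\xi$. By (A.3) again,

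$$
zg=w\omega_2=\gamma+y\sigma^2\gamma\,m_F(\gamma)+\sigma^2(y-1).
$$

This lies in $\mathbb C^+$, because $\Im(\gamma m_F(\gamma))=\Im\gamma\int\tau|\tau-\gamma|^{-2}dF(\tau)\ge0$. So $\xi\in D^+(z)$.

*Part (ii).* Let $\xi=m_{\mathcal A}(z)\in D^+(z)$, so that $g=1-\sigma^2m_{\mu_1}(z)$. Put

$$
h=1-\sigma^2m_{\mu_2}(z)=g-\frac{\sigma^2(y-1)}{z}.
$$

Then $\gamma=zgh$. Each of $g$ and $h$ lies in the open lower half-plane, or equals $1$ if $\sigma=0$. Write the arguments of $z,g,h$ as $\theta,-\theta_1,-\theta_2$, with $\theta\in(0,\pi)$ and $\theta_1,\theta_2\in[0,\pi)$.

The condition $zg\in\mathbb C^+$ gives $\theta>\theta_1$. Thus $\theta-\theta_1-\theta_2\in(-\pi,\pi)$, and $\gamma\in\mathbb C^+$ now gives $\theta>\theta_1+\theta_2$. In particular, $\arg w=(\theta-\theta_1-\theta_2)/2$. The numbers

$$
\omega_1=\frac wg,\qquad\omega_2=\frac wh
$$

therefore have arguments $\big(\theta\pm(\theta_1-\theta_2)\big)/2\in(0,\pi)$, so they lie in $\mathbb C^+$. Their product is $z$, whence

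$$
\omega_1-\sigma^2\varphi_1(\omega)=\omega_1g=w,\qquad\omega_2-\sigma^2\varphi_2(\omega)=\omega_2h=w .
$$

So $\omega$ is the unique solution of (A.1). Equation (A.2) gives $g\,m_F(\gamma)=m_{\mathcal A}(z)$, which is (2.3).

*Part (iii).* Let $\Im z\ge1$ and $\xi=m_{\mathcal A}(z)$, so that $|\xi|\le1$. If $\Re z\le0$, then $|t-z|\ge|z|$ for $t\ge0$, and so $|z\xi|\le1$. If $F$ has a finite mean, then for any value of $\Re z$, Proposition A.1 gives

$$
|z\xi|=\Big|-1+\int\frac{t}{t-z}\,dF^{\mathcal A}(t)\Big|\le1+\int\tau\,dF(\tau).
$$

In either case, the quantities

$$
zg-z=-y\sigma^2z\xi\qquad\text{and}\qquad\gamma-z=-y\sigma^2z\xi\,(g+1)-\sigma^2(y-1)g
$$

are bounded in modulus by a constant $K\ge1$ that does not depend on $z$. When $\Im z>K$, both $zg$ and $\gamma$ lie in $\mathbb C^+$. ∎

## Appendix B: Two standard lemmas

**Lemma B.1** (McDiarmid, 1989). *Let $V$ be a real measurable function of $n$ independent random vectors. If replacing any one of them changes $V$ by at most $c$, then $\mathbb P(|V-\mathbb EV|\ge\delta)\le2\exp\big(-2\delta^2/(nc^2)\big)$ for all $\delta>0$.*

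**Lemma B.2** (continuity theorem; see Bai and Silverstein, 2010, Appendix B). *Let $\nu_n$ be probability measures on $[0,\infty)$.*

*(a) If $\nu_n\to\nu$ vaguely, then $m_{\nu_n}\to m_\nu$ locally uniformly on $\mathbb C\setminus[0,\infty)$.*

*(b) If $m_{\nu_n}$ converges on a dense subset of $\mathbb C\setminus[0,\infty)$, then $\nu_n$ converges vaguely to a measure $\nu$ of mass at most $1$, determined by the limiting values. If $\nu$ has mass $1$, the convergence is weak.*

Part (a) holds because $t\mapsto(t-z)^{-1}$ vanishes at infinity and the transforms are locally equicontinuous. Part (b) follows from (a), Helly's selection theorem and Stieltjes inversion.
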